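\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\numberwithin{figure}{section}
\numberwithin{table}{section}

\newcommand{\inv}{\operatorname{inv}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Sch}{\mathfrak S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cc}{\mathbb C}
\newcommand{\Ga}{\Gamma}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\wo}{w_\circ}
\newcommand{\sM}{\mathsf M}
\newcommand{\sF}{\mathsf F}
\newcommand{\sK}{\mathsf K}
\newcommand{\dig}[1]{\langle #1\rangle}
\newcommand{\SP}{\textup{\textsf{\#P}}}

\begin{document}

\title{Optimal signed puzzles for Schubert coefficients}
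\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that all Schubert coefficients count signed puzzles made of the same
$34$ pieces, on parallelograms with sides $O(n\log n)$. More generally, we give
a rule with at most $N$ pieces and sides $O(n\log n/\log N)$, for every
$34\le N\le n^{O(1)}$. We prove that these sides are optimal up to a constant
factor among all rules which write the permutations on the boundary letter by letter.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A puzzle rule expresses a Schubert coefficient $c^w_{u,v}$ as the number of
tilings of a region whose boundary records $u$, $v$ and~$w$. Such rules are known
for Grassmannians \cite{KT03}, for two- and three-step flag varieties
\cite{BKPT16,KZ17}, and for permutations with separated descents \cite{KZ23}.
For arbitrary permutations, finding a positive combinatorial rule of any kind is
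Problem~11 in Stanley's list \cite{Sta00}.

Pak and Robichaux \cite[Thm~1.1]{PR25} found the first puzzle rule for all
$u,v,w\in S_n$, by allowing signs. Their rule has $O(n^9)$ pieces. Its region is
a parallelogram with sides $n$ and $\binom n2-\inv(u)$, so the area has
order~$n^3$ in the worst case. Subsequent work has refined their application to
sums of Schubert coefficients \cite{Ste25} and has clarified the complexity of the
coefficients \cite{HY26}, see~\S\ref{ss:fin-signs}. We know of no improvement of
the rule itself.

In this paper we make the set of pieces independent of~$n$, and at the same time
we shrink the region to the smallest possible order of magnitude.

\begin{thm}\label{t:main}
Let $q\ge 2$, and let $\cT_q$ be the set of $2q^2+7q+12$ puzzle pieces in
Table~\ref{tab:pieces}, exactly one of which is negative. Let $u,v,w\in S_n$
satisfy $\inv(u)+\inv(v)=\inv(w)$, and put $b=\lceil\log_q(n+1)\rceil$. Let
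$\Ga_q(u,v,w)$ be the labeled parallelogram of size
$$(2b+2)\,n\ \times\ (6bn+5n+3)$$
defined in Section~\ref{s:puzzle}. Then $c^w_{u,v}$ is the signed number of
puzzles of $\Ga_q(u,v,w)$ with pieces in~$\cT_q$.
\end{thm}

The three permutations are written in base~$q$ along the bottom side, and all other
boundary labels depend only on $n$ and~$q$. For $q=2$ we obtain a single set of
$34$ rhombi, or $68$ unit triangles, which computes every Schubert coefficient on a
region of area $O(n^2\log^2n)$. For $q=n+1$ each letter is one label, there are
$O(n^2)$ pieces, and the region has size $4n\times(11n+3)$. In between,
$O(n^\varepsilon)$ pieces suffice for area $O_\varepsilon(n^2)$, for any fixed
$\varepsilon>0$.

Our second result is a matching lower bound. By a \emph{puzzle rule for $S_n$} we
mean a set of pieces with arbitrary complex weights, a parallelogram, and a labeling
of its boundary for each triple with $\inv(u)+\inv(v)=\inv(w)$, such that the puzzles
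have total weight~$c^w_{u,v}$. Call the rule \emph{letter-by-letter} if the boundary
can be cut into arcs, and each of the $3n$ letters $u(i),v(i),w(i)$ can be assigned to
one arc, so that
\begin{itemize}
\item no arc receives two letters of the same permutation, and
\item the labels on each arc depend only on the letters assigned to it.
\end{itemize}
The letters may be placed in any order and encoded in any way. The rule in
Theorem~\ref{t:main} is of this kind. So is the rule in \cite{PR25}, except that its
height varies with~$\inv(u)$.

\begin{thm}\label{t:lower}
Every letter-by-letter puzzle rule for $S_n$ with $N$ pieces on an $h\times l$
parallelogram satisfies
$$\bigl(\min\{h,l\}+1\bigr)\log N\ \ge\ \tfrac14\,n\log n-O(n),$$
where the implied constant is absolute.
\end{thm}

It is the bound on the \emph{shorter} side that takes work, since a long thin region
has enough boundary to record the input. Applying Theorem~\ref{t:main} with the largest
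$q\le n+1$ such that $|\cT_q|\le N$, we see that the two theorems match.

\begin{cor}\label{c:opt}
Fix $C>0$ and let $34\le N\le n^C$. The least area of a letter-by-letter puzzle rule
for $S_n$ with at most $N$ pieces is $\Theta\bigl(n^2\log^2n/\log^2N\bigr)$ as $n\to\infty$.
\end{cor}

The rule in \cite{PR25} is built on Knutson's recurrence \cite{Knu03}. We start instead
from the Postnikov--Stanley formula \cite{PS09}, recalled in Section~\ref{s:pipe}.
In this formula a count of degrees forces all pipe dreams to be reduced, so our pieces
never need to compare two numbers. They only move digits and add one to a counter.
We define them in Section~\ref{s:puzzle}, prove Theorem~\ref{t:main} in
Section~\ref{s:proof}, and work out an example in Section~\ref{s:ex}.
Theorem~\ref{t:lower} is proved in Section~\ref{s:lower}, where we use a small resolution
of a Schubert variety to find matrices of Schubert coefficients of large rank.
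Section~\ref{s:fin} contains final remarks, including a discussion of the signs, which
we are not able to remove.

\section{Standard definitions and notation}\label{s:not}

Write $[n]=\{1,\dots,n\}$. The \emph{letters} of $z\in S_n$ are $z(1),\dots,z(n)$.
We denote by $\inv(z)$ the number of inversions, by $\le$ the Bruhat order, and by $\wo$
the longest permutation, so that $\wo z(i)=n+1-z(i)$. The \emph{code} of $z$ is the
sequence whose $i$-th entry is $|\{j>i: z(j)<z(i)\}|$. Every sequence of nonnegative
integers with $i$-th entry at most $n-i$ is the code of a unique $z\in S_n$.

A \emph{puzzle piece} is a unit rhombus of a fixed orientation in the triangular grid,
with a label on each edge and a weight. After a shear we draw pieces as unit squares,
and an $h\times l$ parallelogram as a rectangle with $h$ rows and $l$ columns. A
\emph{puzzle} of a labeled region is a tiling by translates of the pieces in which labels
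agree on common edges and on the boundary. Its weight is the product of the weights of
its pieces. When all weights are $\pm1$, the total weight is the \emph{signed number of
puzzles}.

The pieces in \cite{PR25} are unit triangles, and the difference is inessential. Cutting
each rhombus along its short diagonal and giving that diagonal a label of its own turns
$N$ rhombi into $2N$ triangles. Conversely, $N$ triangles glue into at most $N^2$ rhombi.

\section{Schubert coefficients}\label{s:schubert}

The facts in this section can be found in \cite{Man01} and \cite[\S1]{Bri05}.
Let $\Sch_z$ be the Schubert polynomial of~$z$. The Schubert coefficients are defined by
$\Sch_u\Sch_v=\sum_w c^w_{u,v}\Sch_w$. They vanish unless
$$(\oplus)\qquad \inv(u)+\inv(v)=\inv(w).$$
If $u,v,w\in S_n$ satisfy $(\oplus)$, then
\begin{equation}\label{eq:dual}
c^w_{u,v}=\partial_{\wo}\bigl(\Sch_u\Sch_v\Sch_{\wo w}\bigr),\qquad\text{where}\quad
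\partial_{\wo}f=\frac{\sum_{\sigma\in S_n}\sign(\sigma)\,\sigma f}{\prod_{i<j}(x_i-x_j)}.
\end{equation}
The polynomial $\Sch_z$ is symmetric in $x_i,x_{i+1}$ whenever $z(i)<z(i+1)$. In the
lexicographic order with $x_n>\dots>x_1$, its leading term is the monomial whose exponent
vector is the code of~$z$.

Geometry is used only in Section~\ref{s:lower}. Let $\Fl_n$ be the variety of complete
flags $V_\bullet$ in~$\cc^n$, and let $E_j$ be the span of $e_1,\dots,e_j$. Let $X_z$
and $X^z$ be the closures of the orbits of the coordinate flag of~$z$ under the upper and
lower triangular groups. With $x_i=-c_1(V_i/V_{i-1})$, the polynomial $\Sch_z$ represents
the class of~$X^z$, and $c^w_{u,v}=\int_{X_w}\Sch_u\Sch_v$. The \emph{Richardson variety}
$X^u\cap X_w$ is empty unless $u\le w$. In that case it is irreducible of dimension
$\inv(w)-\inv(u)$, and its class is $\Sch_u\cap[X_w]$. All cohomology has rational
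coefficients.

\section{Pipe dreams}\label{s:pipe}

Given $P\subseteq[n]^2$, draw two crossing pipes in each square of~$P$. In every other
square of $[n]^2$ draw two elbows, which join the left edge to the top and the bottom
edge to the right. Let $\rho_i(P)$ be the number of elements of $P$ in row~$i$.

For $z\in S_n$, let $\cP(z)$ be the set of all $P$ such that, for every~$i$, the pipe
entering row $i$ from the left exits at the top of column~$z(i)$. Two pipes which form an
inversion must cross, so $|P|\ge\inv(z)$ for all $P\in\cP(z)$. The sets with
$|P|=\inv(z)$ are the \emph{reduced pipe dreams} of~$z$. They lie in the staircase
$i+j\le n$, and by \cite{BJS93,FS94,BB93} we have
\begin{equation}\label{eq:pd}
\Sch_z=\sum_{P\in\cP(z),\ |P|=\inv(z)}\ \prod_{i=1}^n x_i^{\rho_i(P)}.
\end{equation}

Let $\cQ(u,v,w)$ be the set of quadruples
$(\sigma,P_1,P_2,P_3)\in S_n\times\cP(u)\times\cP(v)\times\cP(\wo w)$ such that
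\begin{equation}\label{eq:rows}
\bigl(\sigma(i)-1\bigr)+\rho_i(P_1)+\rho_i(P_2)+\rho_i(P_3)=n-1\qquad\text{for all } i\in[n].
\end{equation}
The next lemma is the formula of Postnikov and Stanley \cite[\S17]{PS09}. Its reading as
a signed count of pipe dreams is due to Morales, see \cite[\S10]{Pak24}. We include the
proof because we do not assume that the $P_k$ are reduced.

\begin{lemma}\label{l:PS}
Suppose $u,v,w\in S_n$ satisfy $(\oplus)$. Then $P_1,P_2,P_3$ are reduced in every element
of $\cQ(u,v,w)$, and $c^w_{u,v}$ is the sum of $\sign(\sigma)$ over $\cQ(u,v,w)$.
\end{lemma}

\begin{proof}
Summing \eqref{eq:rows} over $i$ and using $(\oplus)$ gives
$$|P_1|+|P_2|+|P_3|=\tbinom n2=\inv(u)+\inv(v)+\inv(\wo w).$$
Hence all three sets are reduced. By \eqref{eq:pd}, the number of quadruples with a given
$\sigma$ is the coefficient of $\prod_i x_i^{n-\sigma(i)}$ in $\Sch_u\Sch_v\Sch_{\wo w}$.
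The operator $\partial_{\wo}$ sends this monomial to $\sign(\sigma)$. Every other monomial
of degree $\binom n2$ has two equal exponents and is sent to zero. Now apply \eqref{eq:dual}.
\end{proof}

\section{The construction}\label{s:puzzle}

\subsection{Labels}
A \emph{digit} is an element of $\{0,\dots,q-1\}$. The left and right edges of a piece carry
either a pair $(a,f)$, where $a$ is a digit and $f\in\{0,1\}$ is a \emph{flag}, or one of
the \emph{markers} $\sM,\sM_0,\sM_1$. The top and bottom edges carry either a digit or one
of the \emph{controls} $\sF_0,\sF_1,\sK_0,\sK_1$. Informally, $\sF_g$ is an instruction to
set flags to~$g$, and $\sK_e$ is a carry of~$e$.

For $0\le k<q^b$, let $\dig k$ be the word of $b$ digits which represents $k$ in base~$q$,
with the least significant digit first. Note that $q^b>n$. Words are read from left to
right, or from top to bottom.

\subsection{Puzzle pieces}
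The set $\cT_q$ is given in Table~\ref{tab:pieces}. The wire with $e=f=1$ has weight~$-1$,
and all other pieces have weight~$1$. The last column of the table adds up to $2q^2+7q+12$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|cccc|l|c}
name & left & top & right & bottom & condition & number\\ \hline
cross  & $(a,1)$ & $d$     & $(a,1)$ & $d$     & & $q^2$\\
elbow  & $(a,0)$ & $a$     & $(d,0)$ & $d$     & & $q^2$\\
switch & $(a,f)$ & $\sF_g$ & $(a,g)$ & $\sF_g$ & & $4q$\\
adder  & $(a,1)$ & $\sK_e$ & $(d,1)$ & $\sK_f$ & $a+e=d+qf$ & $2q$\\ \hline
pass   & $\sM$   & $d$     & $\sM$   & $d$     & & $q$\\
open   & $\sM$   & $\sK_0$ & $\sM$   & $\sF_g$ & & $2$\\
close  & $\sM$   & $\sF_g$ & $\sM$   & $\sK_g$ & & $2$\\ \hline
wire   & $\sM_e$ & $f$     & $\sM_e$ & $f$     & & $4$\\
turn   & $\sM_1$ & $1$     & $\sM_0$ & $0$     & & $1$\\
count  & $\sM_e$ & $\sK_0$ & $\sM_e$ & $\sK_e$ & & $2$\\
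gate   & $\sM_0$ & $\sF_1$ & $\sM$   & $\sF_1$ & & $1$
\end{tabular}
\medskip
\caption{The pieces of $\cT_q$. Here $a,d$ are digits and $e,f,g\in\{0,1\}$.}
\label{tab:pieces}
\end{table}

\subsection{The region}
The rows of $\Ga=\Ga_q(u,v,w)$ form $n$ \emph{bands}, numbered from the top. Each band has
$2b+2$ rows. The following table lists these rows from top to bottom, together with their
boundary labels, which are the same in all bands.
\begin{center}
\begin{tabular}{l|c|c}
rows & left side & right side\\ \hline
one \emph{upper marker row} & $\sM_0$ & $\sM$\\
$b$ \emph{pipe rows} & all $(0,1)$ & all $(0,0)$\\
one \emph{lower marker row} & $\sM_1$ & $\sM$\\
$b$ \emph{counter rows} & all $(0,1)$ & the digits of $\dig{n-1}$, with flags $1$
\end{tabular}
\end{center}

The columns form four blocks. The leftmost is the \emph{sign block}. It has $2n$ columns,
labeled as follows:
$$\begin{array}{rl}
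\text{top:}& 1\ \ \sK_0\ \ 1\ \ \sK_0\ \cdots\ \sK_0\ \ 1\ \ \sF_1\\
\text{bottom:}& 0\ \ \sK_0\ \ 0\ \ \sK_0\ \cdots\ \sK_0\ \ 0\ \ \sF_1\,.
\end{array}$$
It is followed by three \emph{pipe blocks}, for $z=u$, $v$ and~$w$ in this order. Each has
$2bn+n+1$ columns, labeled as follows:
$$\begin{array}{rcccc|ccccc}
\text{top:}&\sK_0&\dig0&\cdots&\dig0&\sK_0&\dig{t_1}&\cdots&\sK_0&\dig{t_n}\\
\text{bottom:}&\sK_0&\dig{z(1)}&\cdots&\dig{z(n)}&\sK_0&\dig0&\cdots&\sK_0&\dig0\,.
\end{array}$$
Here $t_j=j$ in the blocks of $u$ and~$v$, and $t_j=n+1-j$ in the block of~$w$. We call the
part to the left of the bar the \emph{loader}, and the part to its right the \emph{array}.
In total there are $2n+3(2bn+n+1)=6bn+5n+3$ columns.

\subsection{Summary}
The sign block chooses a permutation~$\sigma$. Each loader moves the letters of its
permutation into the pipe rows, and each array draws a pipe dream whose pipes are $b$
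digits thick. The counter in band $i$ checks equation~\eqref{eq:rows}.

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

We construct a bijection from the puzzles of $\Ga$ to $\cQ(u,v,w)$, under which the weight
of a puzzle is $\sign(\sigma)$. The theorem then follows from Lemma~\ref{l:PS}.

In every piece, the left label is a marker if and only if the right label is, and the top
label is a control if and only if the bottom label is. Hence markers occur exactly in the
marker rows. Likewise, each column is either a \emph{digit column} or a \emph{control
column}, according to its top label.

Suppose that $b$ adders are stacked in a column, with top label $\sK_e$ and with the digits
of $\dig k$ on the left. They add $e$ to $k$ in base~$q$. The bottom label is $\sK_0$ if and
only if $k+e<q^b$, and in that case the digits on the right form $\dig{k+e}$.

\subsection{The sign block}
Going from left to right through the first $2n-1$ columns, all markers remain in
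$\{\sM_0,\sM_1\}$ and all flags remain~$1$. Indeed, with such labels on its left, a digit
column can contain only crosses, wires and turns, and a control column with top label $\sK_0$
can contain only adders and counts. No piece changes $\sM_0$ to~$\sM_1$, so the upper marker
rows carry $\sM_0$ throughout.

A count requires $\sK_0$ on top. Therefore each of these control columns enters every band
with~$\sK_0$ and leaves the pipe rows unchanged. It then adds $e$ to the counter, where
$\sM_e$ is the label in the lower marker row.

Column $2n$ has top label~$\sF_1$, so it consists of switches and gates. It requires all
markers to be $\sM_0$, changes them to~$\sM$, and changes nothing else. Thus every lower
marker row contains exactly one turn. Every digit column also contains exactly one turn,
since its label has to change from $0$ at the bottom to $1$ at the top. So there is a
permutation $\sigma\in S_n$ such that the turn in band $i$ lies in the $\sigma(i)$-th digit
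column. Conversely, each $\sigma$ gives exactly one tiling of the block.

The negative piece occurs where the lower marker row of band $i$ meets the $j$-th digit
column, provided that $j<\sigma(i)$ and the turn of that column is in a lower band. These
positions correspond to the inversions of~$\sigma$. Hence the block has weight
$\sign(\sigma)$. On its right side, band $i$ has both markers equal to~$\sM$, all flags equal
to~$1$, the word $\dig0$ in the pipe rows, and the word $\dig{\sigma(i)-1}$ in the counter rows.

\subsection{Cells}
In the pipe blocks all markers are~$\sM$, so all pieces are positive. Follow a control column
down through a band, which it enters with~$\sK_0$. The upper marker row must contain an open
piece, which chooses a bit $g\in\{0,1\}$. Switches then set the flags of all pipe rows to~$g$,
without changing their digits. The lower marker row must contain a close piece. Finally,
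adders add $g$ to the counter, whose flags stay equal to~$1$. The column must leave the band
with~$\sK_0$, since neither a piece with marker $\sM$ nor the bottom side accepts~$\sK_1$.
In other words, the counter cannot overflow.

A digit column meets the marker rows in passes and the counter rows in crosses, and these
pieces change no labels. Define a \emph{cell} to be the intersection of the pipe rows of one
band with a maximal run of consecutive digit columns. The bit $g$ chosen in the control column
immediately to its left determines its type: the cell consists entirely of crosses if $g=1$,
and entirely of elbows if $g=0$.

Let $L,T,R,B$ be the words of digits on the left, top, right and bottom of a cell. Then
\begin{equation}\label{eq:cell}
R=L\ \text{ and }\ T=B\quad\text{in a cross cell},\qquad TR=LB\quad\text{in an elbow cell}.
\end{equation}
For the second equality, note that it holds for a single elbow. Hence all lattice paths from
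the top left corner of the cell to the bottom right corner, with steps down and to the right,
read the same word. All cells have height $b$ and width divisible by~$b$, so the words
$\dig k$ travel intact.

\subsection{The loaders}
A loader has one cell of width $bn$ in each band. Follow the word
$\dig{z(1)}\cdots\dig{z(n)}$ upward from the bottom side. By \eqref{eq:cell}, a cross cell
leaves the word unchanged. An elbow cell shifts it to the right by $b$ digits, expels the last
$b$ digits through its right side, and inserts $L$ at the front.

The word on the top side is zero, while $\dig{z(1)}$ is not. So $\dig{z(1)}$ has to be
expelled, and this takes $n$ shifts. Therefore all $n$ cells are elbow cells. It follows that
the loader adds nothing to the counters and delivers $\dig{z(i)}$ to the pipe rows of band~$i$.
Its top labels are correct if and only if it receives $\dig0$ from the left in every band.

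\subsection{The arrays}
An array has $n\times n$ cells, each of size $b\times b$. Let $P\subseteq[n]^2$ be the set of
its cross cells. By \eqref{eq:cell}, the words travel along the pipes of~$P$. The pipe entering
row $i$ from the left carries $\dig{z(i)}$, and the pipes entering from below carry~$\dig0$.

The top labels are therefore correct if and only if, for every $i$, the pipe from row $i$ exits
in the column $j$ with $t_j=z(i)$. For the three arrays this says that
$$P_1\in\cP(u),\qquad P_2\in\cP(v),\qquad P_3\in\cP(\wo w).$$
In that case all pipes exiting on the right carry~$\dig0$, as required by the next loader or
by the right side of~$\Ga$. The array adds $\rho_i(P)$ to the counter in band~$i$.

\subsection{The bijection}
A puzzle thus determines a quadruple $(\sigma,P_1,P_2,P_3)$. It is also determined by this
quadruple, since the remaining labels are forced. The counters do not overflow and end at
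$n-1$, so \eqref{eq:rows} holds and the quadruple lies in $\cQ(u,v,w)$.

Conversely, take a quadruple in $\cQ(u,v,w)$ and make the corresponding choices. By
\eqref{eq:rows}, each counter ends at $n-1<q^b$, so it never overflows. It remains to check
that the pipe rows end with flag~$0$, that is, that $P_3$ has no element in column~$n$. This
holds because $P_3$ is reduced by Lemma~\ref{l:PS}. We obtain a puzzle of weight
$\sign(\sigma)$, as desired. \qed

\section{Example}\label{s:ex}

Let $u=v=132$ and $w=231$, so that $\wo w=213$. The reduced pipe dreams of $132$ are
$\{(1,2)\}$ and $\{(2,1)\}$, and the only one of $213$ is $\{(1,1)\}$. Therefore
$$\Sch_u\Sch_v\Sch_{\wo w}=x_1^3+2x_1^2x_2+x_1x_2^2.$$
There are two puzzles with $\sigma=123$ and one with $\sigma=213$, so $c^w_{u,v}=2-1=1$.

Figure~\ref{f:ex} shows the negative puzzle for $q=4$, where $b=1$ and the region has size
$12\times36$. It has $P_1=P_2=\{(2,1)\}$ and $P_3=\{(1,1)\}$. The three counters leave the
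sign block with values $1,0,2$, and all of them reach the right side with value~$2$.

\begin{figure}[ht]
\centering
\begin{minipage}{0.62\textwidth}
\begin{verbatim}
.k.k.g  o|||o|o|o|  o|||o|o|o|  o|||o|o|o|
+a+a+s  s///s/s/s/  s///s/s/s/  s///s+s/s/
-ktk.g  c|||c|c|c|  c|||c|c|c|  c|||c|c|c|
+a+a+s  a+++a+a+a+  a+++a+a+a+  a+++a+a+a+

.k.k.g  o|||o|o|o|  o|||o|o|o|  o|||o|o|o|
+a+a+s  s///s+s/s/  s///s+s/s/  s///s/s/s/
tk.k.g  c|||c|c|c|  c|||c|c|c|  c|||c|c|c|
+a+a+s  a+++a+a+a+  a+++a+a+a+  a+++a+a+a+

.k.k.g  o|||o|o|o|  o|||o|o|o|  o|||o|o|o|
+a+a+s  s///s/s/s/  s///s/s/s/  s///s/s/s/
.k.ktg  c|||c|c|c|  c|||c|c|c|  c|||c|c|c|
+a+a+s  a+++a+a+a+  a+++a+a+a+  a+++a+a+a+
\end{verbatim}
\end{minipage}
\caption{A puzzle, with gaps between bands and between blocks. The symbols are
\texttt{+}~cross, \texttt{/}~elbow, \texttt{s}~switch, \texttt{a}~adder,
\texttt{|}~pass, \texttt{o}~open, \texttt{c}~close, \texttt{.}~positive wire,
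\texttt{-}~negative wire, \texttt{t}~turn, \texttt{k}~count, \texttt{g}~gate.}
\label{f:ex}
\end{figure}

\section{Proof of Theorem~\ref{t:lower}}\label{s:lower}

\subsection{The setup}
A short cut through the region can carry little information from one part to the other.
Following a standard method for area lower bounds for circuits \cite{Tho79,MS82}, we measure
information by the rank of a matrix. The main step is to show that any $m$ letters of $u$ and
any $m$ later letters of $v$ give a matrix of large rank.

\begin{prop}\label{p:rank}
Let $I=\{i_1<\dots<i_m\}$ and $J=\{j_1<\dots<j_m\}$ be subsets of $[n]$ with $i_m<j_1$.
Then there are $w\in S_n$ and $\cU,\cV\subseteq S_n$ with the following properties:
\begin{enumerate}
\item the permutations in $\cU$ agree outside $I$, and those in $\cV$ agree outside $J$;
\item $(\oplus)$ holds for all $u\in\cU$ and $v\in\cV$;
\item the matrix $\bigl(c^w_{u,v}\bigr)_{u\in\cU,\,v\in\cV}$ has rank at least $m!/16^n$.
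\end{enumerate}
\end{prop}

\subsection{Two resolutions}
We first work in $\cc^{2m}$. Put $D=\binom{m+1}2$ and
$$\pi=(2,4,\dots,2m,\ 1,3,\dots,2m-1)\in S_{2m},\qquad\text{so that}\quad\inv(\pi)=D.$$
Consider two varieties of partial flags, where subscripts denote dimensions:
\begin{align*}
Y_1&=\{V_1\subset\dots\subset V_m\ :\ V_t\subseteq E_{2t}\text{ for }1\le t\le m\},\\
Y_2&=\{V_m\subset\dots\subset V_{2m}\ :\ V_{m+t}\supseteq E_{2t}\text{ for }0\le t\le m\}.
\end{align*}
Choosing the subspaces one at a time, upward in $Y_1$ and downward in~$Y_2$, shows that each
variety is a tower of projective bundles with fibers $\mathbb P^1,\dots,\mathbb P^m$. So both
are smooth and projective of dimension~$D$, and both cohomology rings have dimension $(m+1)!$.
The ring $H^*(Y_1)$ is generated by $x_1,\dots,x_m$, and $H^*(Y_2)$ is generated by
$x_{m+1},\dots,x_{2m}$.

The coordinate flag of $\pi$ satisfies the conditions defining $Y_1$ and~$Y_2$. These
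conditions are closed and invariant under the upper triangular group. Hence splitting a flag
into its two halves embeds $X_\pi$ in $Y_1\times Y_2$.

\begin{lemma}\label{l:pairing}
The pairing $H^*(Y_1)\times H^*(Y_2)\to\mathbb Q$ given by $(f,g)\mapsto\int_{X_\pi}fg$ is perfect.
\end{lemma}

The variety $Y_1$ is one of Zelevinsky's small resolutions \cite{Zel83}, and the lemma is a form
of the principle that a small resolution computes intersection homology \cite{GM83}. We give a
direct proof.

\begin{proof}
Let $G$ be the Grassmannian of $m$-planes in $\cc^{2m}$. Both varieties map to $G$ by
taking~$V_m$. In both cases the image is the union of the Schubert cells $\Omega_s$ with
$s=(s_1<\dots<s_m)$ and $s_t\le2t$ for all~$t$. Here $\dim\Omega_s=\sum_t(s_t-t)$, and on
$\Omega_s$ we have
$$\dim(V_m\cap E_j)=d_j:=|\{t:s_t\le j\}|.$$
Let $\Omega$ be the cell with $s_t=2t$, which is open in the image and has dimension~$D$. Over
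$\Omega$ we must have $V_t=V_m\cap E_{2t}$ and $V_{m+t}=V_m+E_{2t}$. So both maps are
isomorphisms over~$\Omega$, and there $X_\pi$ is the graph of an isomorphism between open
subsets of $Y_1$ and~$Y_2$.

Now let $\Omega_s\ne\Omega$. Put $r_t=d_{2t}-t\ge0$, and note that $r_0=r_m=0$. A fiber of $Y_1$
over $\Omega_s$ consists of the flags with $V_t\subseteq V_m\cap E_{2t}$, so it has dimension
$\sum_t r_t$. Since $d_{2t-1}\ge d_{2t-2}$ and $d_{2t-1}\ge d_{2t}-1$, we have
$$D-\dim\Omega_s=\sum_{j=1}^{2m}\bigl(d_j-\lfloor j/2\rfloor\bigr)\ \ge\
\sum_{t=1}^m\bigl(r_t+\max\{r_{t-1},r_t\}\bigr).$$
The left side is positive. If some $r_t$ is positive, then the right side exceeds $2\sum_t r_t$,
because $r_m=0$. In either case $\dim\Omega_s+2\sum_t r_t<D$. It follows that the diagonal is the
only irreducible component of $Y_1\times_G Y_1$ of dimension at least~$D$.

Regard $Z=[X_\pi]$ as a correspondence from $Y_1$ to~$Y_2$, and let $Z'$ be its transpose; see
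\cite[\S8.1, \S16.1]{Ful98}. The composite $Z'\circ Z$ is obtained by intersecting
$X_\pi\times Y_1$ with the transposed copy of it in $Y_1\times Y_2\times Y_1$, and pushing
forward to $Y_1\times Y_1$. At a point of the intersection, all three flags have the same~$V_m$.
Thus the refined intersection product represents $Z'\circ Z$ by a $D$-dimensional cycle on
$Y_1\times_G Y_1$, which must be a multiple of the diagonal. Over $\Omega$ we are composing an
isomorphism with its inverse, so the multiple is~$1$.

Therefore $Z_*:H^*(Y_1)\to H^*(Y_2)$ is injective, and it is bijective since the dimensions are
equal. We have $\int_{X_\pi}fg=\int_{Y_2}Z_*(f)\,g$, so the lemma follows from Poincar\'e
duality on~$Y_2$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:rank}}
We place the pairing above at the positions $I\cup J$, using an embedding of the kind studied by
Bergeron and Sottile \cite{BS98}. Let $C=[n]\setminus(I\cup J)$ and $k=|C|=n-2m$. For
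$z\in S_{2m}$, let $\widetilde z\in S_n$ have the letters $1,\dots,k$ in increasing order at the
positions~$C$, and the letters $z(1)+k,\dots,z(2m)+k$ at the positions $I\cup J$. The difference
$\inv(\widetilde z)-\inv(z)$ does not depend on~$z$. We take $w=\widetilde\pi$.

Write $\cc^n=E_k\oplus\cc^{2m}$, and define $\iota:\Fl_{2m}\to\Fl_n$ by
$$\iota(V_\bullet)_p=E_{\gamma(p)}\oplus V_{p-\gamma(p)},\qquad\text{where}\quad \gamma(p)=|C\cap[p]|.$$
The pullback $\iota^*$ sends $x_{i_t}$ to $x_t$, sends $x_{j_t}$ to $x_{m+t}$, and sends $x_p$ to
$0$ for $p\in C$. The embedding $\iota$ is $\mathrm{GL}_{2m}$-equivariant and takes the coordinate
flag of $z$ to that of~$\widetilde z$. Hence it maps $X^z\cap X_\pi$ into
$X^{\widetilde z}\cap X_w$. For $z\le\pi$ these varieties are irreducible of the same dimension,
so $\iota$ identifies them. This gives
\begin{equation}\label{eq:pull}
c^{w}_{\widetilde z,\,v}=\int_{X_\pi}\Sch_z\cdot\iota^*\Sch_v\qquad\text{for all } z\le\pi
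\text{ and } v\in S_n.
\end{equation}

\smallskip\noindent\emph{The rows.}
The classes $\Sch_z$ with $z(m+1)<\dots<z(2m)$ span the cohomology of the variety of all partial
flags $V_1\subset\dots\subset V_m$. Therefore they span $H^*(Y_1)$. Those with $z\not\le\pi$
vanish on~$X_\pi$, so they are zero in $H^*(Y_1)$ by Lemma~\ref{l:pairing}. Let $\mathcal Z$ be
the set of the remaining~$z$.

\smallskip\noindent\emph{The columns.}
Let $\mathcal A$ be the set of integer vectors $\alpha=(\alpha_1,\dots,\alpha_m)$ with
$0\le\alpha_t\le m-t$. Since $m-t\le n-j_t$, there is a permutation $v_\alpha\in S_n$ whose code
is $\alpha_t$ at position $j_t$ and zero outside~$J$. Its letters outside $J$ are increasing, and
it has no descent before position~$j_1$. So the homogeneous polynomial
$g_\alpha=\iota^*\Sch_{v_\alpha}$ is symmetric in $x_1,\dots,x_m$, and it defines a class
in~$H^*(Y_2)$.

We claim that the $g_\alpha$ generate $H^*(Y_2)$ as a module over~$H^*(G)$. Let $\mathfrak a$ be
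the ideal of $H^*(Y_2)$ generated by the classes of positive degree from~$G$. It contains the
symmetric polynomials without constant term in $x_1,\dots,x_m$, as well as those in
$x_{m+1},\dots,x_{2m}$. Modulo $\mathfrak a$ we may therefore set $x_1=\dots=x_m=0$
in~$g_\alpha$. The result has lexicographic leading term
$x_{m+1}^{\alpha_1}\cdots x_{2m}^{\alpha_m}$. The ideal $\mathfrak a$ also contains the complete
symmetric polynomials $h_{m-t+1}(x_{m+1},\dots,x_{m+t})$, whose leading terms are
$x_{m+t}^{m-t+1}$. Thus every monomial in $x_{m+1},\dots,x_{2m}$ is congruent to a combination
of the $g_\alpha$ and smaller monomials of the same degree. By induction, the $g_\alpha$ span
$H^*(Y_2)/\mathfrak a$. The claim follows from the graded Nakayama lemma.

Since $\dim H^*(G)=\binom{2m}m\le4^m$, the $g_\alpha$ span a subspace of $H^*(Y_2)$ of dimension
at least $(m+1)!/4^m$. By Lemma~\ref{l:pairing} and \eqref{eq:pull}, the matrix
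$$M=\bigl(c^{w}_{\widetilde z,\,v_\alpha}\bigr)_{z\in\mathcal Z,\ \alpha\in\mathcal A}$$
has rank at least $(m+1)!/4^m$.

\smallskip\noindent\emph{Passing to a block.}
Group the rows of $M$ according to $\inv(z)$ and the set $\{z(m+1),\dots,z(2m)\}$. Group the
columns according to $\inv(v_\alpha)$ and the set $v_\alpha(J)$. Within a group of rows the
permutations $\widetilde z$ agree outside~$I$, and within a group of columns the permutations
$v_\alpha$ agree outside~$J$. A block of $M$ is zero unless its triples satisfy~$(\oplus)$. So the
number of nonzero blocks is at most $(D+1)\,4^m2^n\le8^m2^n$. By subadditivity of rank, one of
them has rank at least
$$\frac{(m+1)!}{32^m\,2^n}\ \ge\ \frac{m!}{16^n}\,,$$
where we used $2m\le n$. Its rows and columns give the sets $\cU$ and~$\cV$. \qed

\subsection{Cutting the region}
We can now prove Theorem~\ref{t:lower}. Assume $n\ge12$, and put $m=\lfloor n/4\rfloor-2$.
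Order the squares of the region column by column, going from top to bottom within each column.
An initial segment of this order and its complement divide the region into two parts, which
share at most $h+1$ edges. The boundary edges in each part form a connected portion of the
boundary, so at most two arcs have edges in both parts.

Take the shortest initial segment which has an edge in at least $n/2$ of the arcs carrying
letters of~$u$. A square has four edges, so this segment has an edge in at most $n/2+4$ such
arcs. Each part therefore contains at least $n/2-4\ge2m$ of these arcs entirely. One of the parts
also contains entirely at least $n/2-1$ of the arcs carrying letters of~$v$. We thus obtain sets
$I_0,J_0\subseteq[n]$ of size at least $2m$, such that the letters $u(i)$, $i\in I_0$, are written
in one part and the letters $v(j)$, $j\in J_0$, are written in the other.

Since $c^w_{u,v}=c^w_{v,u}$, we may assume that the $m$-th smallest element of $I_0$ is at most
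the $m$-th smallest element of~$J_0$. Apply Proposition~\ref{p:rank} with $I$ the $m$ smallest
elements of $I_0$ and $J$ the $m$ largest elements of~$J_0$. For $u\in\cU$ and $v\in\cV$, the
boundary labels of one part depend only on~$u$, and those of the other part depend only on~$v$.
Hence
$$c^w_{u,v}=\sum_\tau W_1(u,\tau)\,W_2(\tau,v),$$
where $\tau$ runs over the labelings of the common edges, and $W_1,W_2$ are the total weights of
the puzzles of the two parts. At most $N$ labels can occur on any given edge, so at most $N^{h+1}$
labelings $\tau$ contribute. Comparing ranks gives $N^{h+1}\ge m!/16^n$, and so
$$(h+1)\log N\ \ge\ \tfrac14\,n\log n-O(n).$$
The same argument with rows and columns exchanged applies to~$l$. \qed

\section{Final remarks}\label{s:fin}

\subsection{}
Schubert coefficients are differences of two $\SP$ functions \cite[\S10]{Pak24}, and Wang tiles
can simulate Turing machines \cite{vEB97}. So general principles give some fixed set of signed
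pieces, on regions of some polynomial size. Theorem~\ref{t:main} replaces this by a short explicit
list and a region of optimal size. Encoding numbers by blocks of tiles, and counting with carries,
are standard devices in tiling theory. We do not claim that $34$ is the least possible number of
pieces.

In \cite[\S9.2]{PR25}, the signed rules known earlier were thought unsuitable for puzzles.
Section~\ref{s:proof} shows that the puzzles of $\Ga_q(u,v,w)$ are in sign-preserving bijection
with the terms of one of them. Pak and Slonim \cite{PS26} used the same formula to study stretched
Schubert coefficients.

\subsection{}
Some restriction on the boundary is necessary in Theorem~\ref{t:lower}. Without one, we could
compute $c^w_{u,v}$ in advance and write it in binary along a region with a single row, where a
few weighted pieces would evaluate it. On the other hand, the theorem places no restriction on the
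weights. In particular, it applies to any letter-by-letter rule without signs that may be found
in the future.

\subsection{}\label{ss:fin-signs}
The statement one would most like to have is Theorem~\ref{t:main} without the negative piece. We
do not prove this. A fixed set of positive pieces, with regions computable in polynomial time,
would place Schubert coefficients in~$\SP$, and this is open. Hodges and Yin \cite{HY26} recently
proved that the coefficients are in $\SP/\mathrm{poly}$, and that they are in $\SP$ under certain
hardness hypotheses. Combined with the simulation in \cite{vEB97}, their first result gives
positive puzzles of polynomial size, whose boundary contains a non-explicit word depending on~$n$.
Even with such a word, we do not know whether positive puzzles can attain the area in
Corollary~\ref{c:opt}.

\end{document}
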